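\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=25truemm]{geometry}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Composite terms of doubly exponential sequences]{Composite terms of doubly exponential sequences of Mills type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
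Let $(a_n)$ be an integer linear recurrence of order three. Suppose that its characteristic polynomial has non-square discriminant and that its two ratios of roots are multiplicatively independent. We prove that, for every integer $c\ge2$, the sequence $(a_{c^k})_{k\ge1}$ has at least $Q^{1-\epsilon}$ prime divisors up to $Q$ and contains terms with arbitrarily many prime factors. Thus it has infinitely many composite terms, a property still unknown for the Fermat numbers. We also show that $\lfloor\beta^{c^k}\rfloor$ is composite infinitely often when $\beta$ is
\begin{itemize}
\item[(A)] a quadratic Pisot number which is not a unit;
\item[(B)] a non-Galois cubic Pisot unit;
\item[(C)] a non-Galois cubic Pisot number of the kind arising from Mills' constant, with $c$ odd.
\end{itemize}
The proofs use the Riemann Hypothesis for Dedekind zeta functions, of which proofs have recently been announced.
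\end{abstract}

\maketitle

\section{Introduction}

Write $\lfloor x\rfloor$ for the integer part of $x$. Mills \cite{Mil47} proved that there is a real $\alpha>1$ for which all the numbers $\lfloor\alpha^{3^k}\rfloor$, $k\ge1$, are prime. The least such number $\xi$ is Mills' constant. Saito proved that $\xi$ is irrational \cite{Sai25b}. He then showed \cite[Theorem~1.7]{Sai25c} that if $\xi$ is algebraic, some $\xi^{3^m}$ is a cubic Pisot number whose other conjugates are real and satisfy
\begin{equation}\label{eq:Saito}
|\beta_3|<-\beta_2 .
\end{equation}
Here a Pisot number is a real algebraic integer $\beta>1$ with all its other conjugates inside the unit circle. Saito excluded this case under the Density Hypothesis. The recently announced proof of the Riemann Hypothesis (see \cite{RH26}) therefore makes $\xi$ transcendental.

That argument depends on the minimality of $\xi$, which forces long gaps between primes. It leaves open whether a Pisot number can have Mills' property at all. This is the following question \cite[Problem~1.1]{Sai25a}, which to our knowledge goes back to Dubickas.

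\begin{question}\label{Q}
Let $\beta$ be a Pisot number, in particular one of degree three. Is $\lfloor\beta^{3^k}\rfloor$ composite for infinitely many $k$?
\end{question}

Dubickas \cite{Dub02} proved the analogous statement for $\lfloor\beta^k\rfloor$. Saito \cite{Sai25a,Sai25c} treated exponents given by certain linear recurrences. These proofs take a prime term $p$ and show by periodicity that $p$ divides a later term. For the exponents $3^k$ this can fail, because $3^k$ is not purely periodic modulo a multiple of $3$. The same obstacle arises for the Fermat numbers $2^{2^k}+1$, which are not known to include infinitely many composite numbers.

In this paper we overcome the obstacle for recurrences of order three by finding prime divisors of a different origin. Let ERH be the statement that the non-trivial zeros of every Dedekind zeta function have real part $1/2$. It is stated as a theorem in \cite[Theorem~1.1]{Liu26}, where an earlier proof by OpenAI is also discussed. These works are very recent and we have not checked them, so we display ERH as a hypothesis. If they are correct, all our results are unconditional.

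\begin{theorem}\label{Thm:main}
Assume ERH. Let $f\in\Z[X]$ be a monic cubic with $f(0)\ne0$ whose discriminant is not a square. Let $\beta_1,\beta_2,\beta_3$ be its roots, with $\beta_1\in\Q$ if $f$ is reducible. Suppose that $\beta_2/\beta_1$ and $\beta_3/\beta_1$ are multiplicatively independent. Let
\[
a_n=\lambda_1\beta_1^n+\lambda_2\beta_2^n+\lambda_3\beta_3^n,\qquad \lambda_1\lambda_2\lambda_3\ne0,
\]
be a sequence of integers. Let $c\ge2$ be an integer and let $\epsilon>0$. Then, for all large $Q$, there are at least $Q^{1-\epsilon}$ primes $q\le Q$, each of which divides $a_{c^k}$ for all $k$ in some infinite arithmetic progression.
\end{theorem}

\begin{corollary}\label{Cor:main}
Under the same assumptions, for every $r$ there are $r$ distinct primes which all divide $a_{c^k}$ for all $k$ in one infinite arithmetic progression. In particular, $|a_{c^k}|$ is composite for infinitely many $k$.
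\end{corollary}

If $f$ is irreducible, the independence condition only says that no quotient of two distinct roots is a root of unity. Indeed, the multiplicative relations among these quotients span a subrepresentation of the irreducible two-dimensional representation of $S_3$. The condition cannot be dropped. If $\gamma$ is a real quadratic unit of norm $1$ and $a_n=\gamma^n+\gamma^{-n}-1$, then $q\mid a_{3^k}$ implies $a_{3^j}\equiv-3\pmod q$ for all $j>k$.

For comparison, only $O(Q^{1/2})$ primes up to $Q$ divide a Fermat number \cite{KLS02}. Prime divisors of a full generic recurrence $(a_n)$ were studied under ERH by J\"arviniemi \cite{Jar23}. For the subsequences $(a_{c^k})$ we know of no earlier general lower bound beyond the order $\log\log Q$.

We call a cubic number \emph{non-Galois} if the field it generates is not Galois over $\Q$. For Question~\ref{Q} we obtain the following.

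\begin{theorem}\label{Thm:Pisot}
Assume ERH. Let $c\ge2$ be an integer and let $\beta$ be a Pisot number of one of the following types:
\begin{itemize}
\item[(A)] $\beta$ is quadratic and is not a unit;
\item[(B)] $\beta$ is a non-Galois cubic unit;
\item[(C)] $\beta$ is non-Galois cubic, its conjugates are real and satisfy \eqref{eq:Saito}, and $c$ is odd.
\end{itemize}
Then $\lfloor\beta^{c^k}\rfloor$ is composite for all $k$ in some infinite arithmetic progression. For every non-Galois cubic Pisot number $\beta$, the same holds for the integer nearest to $\beta^{c^k}$.
\end{theorem}

Hence if $\lfloor\alpha^{c^k}\rfloor$ is prime for every $k$, no power $\alpha^{c^m}$ is of type A, B or C. This applies to all such $\alpha$, and not only to the least one.

\begin{remark}
Question~\ref{Q} is not settled in full. Quadratic units, cyclic cubic numbers, the integer parts for the remaining cubic non-units, and degrees above three stay open. We also do not decide whether the analogue of Mills' constant with exponents $2^k$ is irrational, as asked in \cite{Sai25b}.
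\end{remark}

Here is the idea. We use primes $q$ modulo which $f$ has exactly one root. Then $q\mid a_{c^k}$ says that the orbit of $\beta_2/\beta_1\in\F_{q^2}$ under $y\mapsto y^c$ meets a certain line. For many $q$ the orbit has $q^{2-o(1)}$ points. Character sums do not detect its intersection with a line. However, for suitable $q$ the orbit contains a product of two large sets, one invariant under a subgroup of $\F_q^\times$ and the other under a subgroup of the norm-one circle. We show that such a product must meet the line by proving a spectral gap for almost all these $q$.

The analysis of orbit lengths follows Hooley \cite{Hoo67} and Kurlberg and Pomerance \cite{KP05}. Alternating between two tori acting along a curve is familiar from the work of Bourgain, Gamburd and Sarnak on the Markoff equation \cite{BGS16}. The spectral gap comes from the trace method, combined with Zannier's Hilbert irreducibility theorem for torsion points \cite{Zan10}.

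\begin{notation}
The letters $p,q,\ell$ denote primes, $\varphi$ is Euler's function, and $\mu_n$ is the group of $n$-th roots of unity in the field under discussion. The trace and norm from $\F_{q^2}$ to $\F_q$ are $\Tr$ and $\Nm$. The $\ell$-part of an integer is the largest power of $\ell$ dividing it. Implied constants may depend on everything except $Q$ and quantities varying with $Q$, unless they are called absolute.
\end{notation}

\section{Types A, B, C and Proof of Theorem~\ref{Thm:Pisot}}

We need one companion to Theorem~\ref{Thm:main}. For a Pisot number $\beta$, let $s_n$ be the sum of the $n$-th powers of all its conjugates. For large $n$, the integer nearest to $\beta^n$ is $s_n$, and $\lfloor\beta^n\rfloor\in\{s_n,s_n-1\}$.

\begin{theorem}\label{Thm:unit}
Assume ERH. If $\beta$ is a non-Galois cubic Pisot unit, then the conclusion of Theorem~\ref{Thm:main} holds for $a_n=s_n-1$.
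\end{theorem}

\begin{proof}[Proof of Corollary~\ref{Cor:main}]
Suppose that $q_1,\dots,q_{r-1}$ divide $a_{c^k}$ whenever $k=k_0+tj$ with $j\ge0$. The sequence $n\mapsto a_{c^{k_0}n}$ again satisfies the assumptions of Theorem~\ref{Thm:main}, since the powers $\beta_i^{c^{k_0}}$ are distinct and are permuted by the Galois group in the same way as the $\beta_i$. Applying the theorem with $c^t$ in place of $c$ gives a new prime $q_r$ and a subprogression. Finally, $a_n\neq0$ for large $n$ by the Skolem--Mahler--Lech theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Pisot}]
For a non-Galois cubic Pisot number, Theorem~\ref{Thm:main} applies to $(s_n)$, because $|\beta_2/\beta|\ne1$. This proves the assertion on the nearest integer.

\noindent\underline{Type A}: Let $\beta'$ be the conjugate of $\beta$. If $c$ is odd and $\beta'<0$, then $\lfloor\beta^{c^k}\rfloor=s_{c^k}$, and $s_{c^j}\mid s_{c^k}$ for $j\le k$. Otherwise $\lfloor\beta^{c^k}\rfloor=\beta^{c^k}+\beta'^{c^k}-1$ for $k\ge1$. Since $|\beta\beta'|>1$ and $|\beta/\beta'|>1$, the numbers $\beta,\beta'$ are multiplicatively independent. So Theorem~\ref{Thm:main} applies with the roots $1,\beta,\beta'$.

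\noindent\underline{Type B}: Theorem~\ref{Thm:main} gives a prime dividing $s_{c^k}$ for all $k=k_0+tj$. Apply Theorem~\ref{Thm:unit} to $\beta^{c^{k_0}}$ and $c^t$. On a subprogression, both $s_{c^k}$ and $s_{c^k}-1$ then have fixed prime divisors.

\noindent\underline{Type C}: For odd $n$ we have $\beta_2^n+\beta_3^n<0$. Hence $\lfloor\beta^{c^k}\rfloor=s_{c^k}$ for large $k$.
\end{proof}

\section{A general result}

Let $f$ be a monic integer cubic with non-square discriminant $\Delta$ and roots $\beta_1,\beta_2,\beta_3$, where $\beta_1\in\Q$ if $f$ is reducible. Put $K=\Q(\beta_1)$ and $L=K(\sqrt\Delta)$. The non-trivial automorphism $y\mapsto\bar y$ of $L/K$ exchanges $\beta_2$ and $\beta_3$.

If $q$ is large and $(\frac\Delta q)=-1$, then $K$ has exactly one prime of degree one above $q$, and this prime is inert in $L$. We reduce elements of $L$ modulo it. They then lie in $\F_{q^2}$, and $\bar y$ reduces to $y^q$.

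\begin{proposition}\label{Prop:general}
Assume ERH. Let $z,\lambda\in L^\times$, with $z$ and $\bar z$ multiplicatively independent. Let $e\in\{-1,0,1\}$, let $c\ge2$ be an integer, and let $\epsilon>0$. For all large $Q$ there are at least $Q^{1-\epsilon}$ primes $q\le Q$ with $(\frac\Delta q)=-1$ such that
\begin{equation}\label{eq:general}
\Tr(\lambda z^{c^k})+\frac{e}{\Nm(\lambda z^{c^k})}=1\quad\text{in }\F_q
\end{equation}
for all $k$ in an infinite arithmetic progression depending on $q$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{Thm:main} and \ref{Thm:unit}]
In Theorem~\ref{Thm:main}, solving for the $\lambda_i$ in terms of three consecutive $a_n$ shows that $\lambda_1\in K$ and $\lambda_3=\bar\lambda_2$. Take $z=\beta_2/\beta_1$, $\lambda=-\lambda_2/\lambda_1$ and $e=0$.

In Theorem~\ref{Thm:unit}, take $\beta_1=\beta$, $z=\beta_2$, $\lambda=1$ and $e=(\beta_1\beta_2\beta_3)^c=\pm1$. Then $\beta_1^{c^k}=e/(z\bar z)^{c^k}$ for $k\ge1$. Neither $z\bar z=\pm1/\beta$ nor $z/\bar z$ is a root of unity, so $z$ and $\bar z$ are multiplicatively independent.
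\end{proof}

We fix the following data for the rest of the paper, and assume ERH throughout. Let $\ell_1,\ell_2$ be distinct odd primes not dividing $c\Delta$. Let $0<\epsilon\le1/100$ and let $Q$ be large. Let $M_i$ be the least power of $\ell_i$ exceeding $Q^\epsilon$, and put
\[
D=M_1^2M_2^2\asymp Q^{4\epsilon},\qquad Y=\frac{Q}{\varphi(D)\log Q},
\]
\[
\mathcal Q=\Bigl\{q\in(Q,2Q]:\Bigl(\frac\Delta q\Bigr)=-1,\ q\equiv1\ (\mathrm{mod}\ M_1^2),\ q\equiv-1\ (\mathrm{mod}\ M_2^2)\Bigr\}.
\]
For $q\in\mathcal Q$ let $T_1=\F_q^\times$ and $T_2=\{y\in\F_{q^2}:\Nm y=1\}$. These groups are cyclic of orders $q-1$ and $q+1$, and $\mu_{M_i}\subset T_i$.

Section~\ref{Sec:aux} lists the results that we quote. Section~\ref{Sec:cycles} shows that the orbit of $z$ is long for half of the primes in $\mathcal Q$. Section~\ref{Sec:gap} proves the spectral gap. The two are combined in Section~\ref{Sec:proof}.

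\section{Auxiliary results}\label{Sec:aux}

\begin{theorem}[{\cite{LO77}, \cite[Th\'eor\`eme~4]{Ser81}}]\label{Thm:Cheb}
Assume ERH. Let $F'/F$ be a Galois extension of number fields and $\mathcal C$ a conjugacy class of its Galois group. The number of unramified primes of $F$ of norm at most $y$ with Frobenius in $\mathcal C$ is
\[
\frac{\#\mathcal C}{[F':F]}\Bigl(\Li(y)+O\bigl(y^{1/2}(\log|d_{F'}|+[F':\Q]\log y)\bigr)\Bigr),
\]
where $d_{F'}$ is the discriminant of $F'$ and the implied constant is absolute.
\end{theorem}

Since $\sqrt\Delta\notin\Q(\mu_D)$, this gives
\begin{equation}\label{eq:sizeQ}
\varphi(D)\,\#\mathcal Q=\tfrac12\bigl(\Li(2Q)-\Li(Q)\bigr)+O(Q^{1/2}D\log Q),\qquad \#\mathcal Q\sim Y/2.
\end{equation}

\begin{theorem}[{\cite{EM99}}]\label{Thm:EM}
Assume ERH. Let $c\ge2$ be an integer and $\delta>0$. The primes $p$ modulo which $c$ has order less than $p^{1-\delta}$ have relative density zero.
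\end{theorem}

\begin{theorem}[{\cite[Theorem~2.1]{Zan10}}]\label{Thm:Zannier}
Let $\pi\colon Z\to\Gm^n$ be a dominant map of finite degree, defined over $\Q^{\mathrm{ab}}$. Suppose that, for every $j\ge1$, the pull-back of $Z$ by the $j$-th power map is geometrically irreducible. Then there is a finite union $\mathcal E$ of proper torsion cosets such that every point above a torsion point outside $\mathcal E$ has degree $\deg\pi$ over $\Q^{\mathrm{ab}}$.
\end{theorem}

We also use the following standard facts.
\begin{itemize}
\item The Brun--Titchmarsh inequality, the upper bound sieve for two linear forms \cite{HR74}, and Weil's bound for curves.
\item If $\gamma\in L^\times$ is not a root of unity and $d\mid n$, then $[L(\mu_n,\gamma^{1/d}):L(\mu_n)]\gg_\gamma d$.
\item In an extension of number fields, a prime $\mathfrak P$ with ramification index $j$ divides the different at most $j-1+v_{\mathfrak P}(j)$ times. We use this to bound discriminants.
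\end{itemize}

\section{Long cycles}\label{Sec:cycles}

\begin{proposition}\label{Prop:cycles}
Let $\epsilon$ be smaller than a suitable absolute constant, and let $\eta>0$. For large $Q$, at least half of the primes $q\in\mathcal Q$ have both of the following properties:
\begin{enumerate}
\item the eventual period of $(z^{c^k})_{k\ge1}$ in $\F_{q^2}$ is at least $Q^{2-\eta}$;
\item the $2$-part of $q^2-1$ is at most $Q^\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\kappa=5\epsilon$, so that $Q^{1-\kappa}\log Q=o(Y)$. Let $\delta\in(0,\epsilon)$ be small and put $G=Q^{\delta^3}$. For a prime power $d$, the Brun--Titchmarsh inequality gives
\begin{equation}\label{eq:BT}
\#\{q\in\mathcal Q:dD\mid q^2-1\}\ll Y/d\qquad(d\le Q^{1-\kappa}),
\end{equation}
and the constant is absolute when $d\le Q^{2/3}$. We discard primes from $\mathcal Q$ in five steps.

\medskip\noindent\textbf{Step 1: small prime factors.}
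Let $E$ be the part of $(q^2-1)/D$ composed of primes up to $Q^\delta$. By \eqref{eq:BT}, we have $\sum_{q\in\mathcal Q}\log E\ll\delta Y\log Q$ with an absolute constant. Here each prime power above $Q^{2/3}$ occurs for only $O(Q^{1/3})$ values of $q$, which is negligible. Discard the $O(\sqrt\delta\,Y)$ primes with $E>Q^{\sqrt\delta}$.

Also discard those for which $p^2\mid q^2-1$ with some $p>Q^\delta$. There are $O(Q^{1-\delta}/D+Q^{1/2})=o(Y)$ of them. For the remaining $q$,
\[
q^2-1=DEp_1\cdots p_r,\qquad r\le3/\delta,
\]
with distinct primes $p_j>Q^\delta$.

\medskip\noindent\textbf{Step 2: two ranges of prime factors.}
Discard $q$ if some $p_j$ lies in $(Q^{1/2-\kappa},Q^{1/2+\kappa})$. By \eqref{eq:BT}, this removes $O(\kappa Y)$ primes.

Discard $q$ also if some $p_j$ exceeds $Q^{1-\kappa}$. In that case $\#T_i=M_i^2bp_j$ for some $i$ and some $b\le3Q^\kappa$. For given $i$ and $b$, the prime $p_j$ lies in one class modulo $M_{3-i}^2$, and $M_i^2bp_j\pm1$ is prime too. The upper bound sieve leaves $O(Q/(\varphi(b)D\log^2Q))$ possibilities. The sum over $b$ is $O(\kappa Y)$. The constants in this step are absolute.

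\medskip\noindent\textbf{Step 3: the order of $c$.}
Let $\mathcal B$ be the set of primes $p\in(Q^\delta,Q]$ such that $c$ has order less than $p^{1-\delta}$ modulo $p$, or the $\ell_1$-part or $\ell_2$-part of $p-1$ exceeds $G$. By Theorem~\ref{Thm:EM},
\[
\sum_{p\in\mathcal B}\frac1p=o(1)+O\Bigl(\frac{\log Q}{G}\Bigr)=o(1).
\]
Discard $q$ if some $p_j$ belongs to $\mathcal B$. By \eqref{eq:BT} and Step~2, this removes $o(Y)$ primes.

\medskip\noindent\textbf{Step 4: common factors.}
Discard $q$ if there are distinct $p,p'\in\{p_1,\dots,p_r\}$ and an integer $g>G$, coprime to $D$, dividing $p-1$ and $p'-1$. We claim that this removes
\begin{equation}\label{eq:gcd}
\ll Q^{1+o(1)}/(DG)+Q^{1-\kappa}=o(Y)
\end{equation}
primes. For this we count integers $q$, using that a class modulo $W$ contains at most $Q/W+1$ of them.

Call $p$ \emph{small} if $p\le Q^{1/2-\kappa}$ and \emph{large} otherwise. If $p$ is large, Step~2 gives $\#T_i=bp$ with $M_i^2\mid b$ and $Q^\kappa/2\le b\le3Q^{1/2-\kappa}$. Moreover $\#T_i\equiv b\pmod{bg}$.

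\noindent\underline{Both primes small}: Given $p,p'$, the integer $q$ lies in $O(1)$ classes modulo $Dpp'\ll Q$. We sum $Q/(Dpp')$ over $p'\equiv1\pmod g$, then over the $Q^{o(1)}$ divisors $g>G$ of $p-1$, and then over $p$. The result is within \eqref{eq:gcd}.

\noindent\underline{$p$ small and $p'$ large}: Write $\#T_i=M_i^2b_1p'$. There are at most $Q^{1-2\kappa+o(1)}$ triples $(p,g,b_1)$. For each of them, $q$ lies in $O(1)$ classes modulo $W$, where $W=Db_1g$ if $p\mid b_1$ and $W=Db_1gp$ otherwise. In total $\sum_{b_1}Q/W\ll Q\log Q/(Dgp)$. Summing over $g\mid p-1$ and over $p$ gives \eqref{eq:gcd}.

\noindent\underline{Both primes large}: We may write $q-1=bp$ and $q+1=b'p'$, and then $g\mid b'-b-2$. Given $(b,b',g)$, the integer $q$ lies in one class to the modulus $g\operatorname{lcm}(b,b')\ge gbb'/2$. If $b'\ne b+2$, there are $Q^{o(1)}$ choices of $g$. Summing $Q/(Gbb')+1$ over multiples $b$ of $M_1^2$ and $b'$ of $M_2^2$ gives \eqref{eq:gcd}. If $b'=b+2$, we ignore $g$ and obtain $\ll\sum_b(Q/b^2+1)\ll Q^{1-\kappa}$.

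\medskip\noindent\textbf{Step 5: the order of $z$.}
The numbers $\gamma_1=z\bar z$ and $\gamma_2=z/\bar z$ are not roots of unity. The reduction of $\gamma_i$ lies in $T_i$ and is a power of the reduction of $z$. Let $d$ be either one of the $p_j$ dividing $\#T_i$, or the least power of $\ell_i$ exceeding $Q^\delta$. Discard $q$ if $\gamma_i$ is a $d$-th power in $T_i$ for some such $i$ and $d$.

If $d\ge Q^{1/2+\kappa}$, then $q$ divides the numerator of the norm of $\gamma_i^n-1$ for some $n\le3Q^{1/2-\kappa}$. This happens for $O(Q^{1-2\kappa})=o(Y)$ primes.

Otherwise $d\le Q^{1/2-\kappa}$. Consider
\[
F_d=L(\mu_{\operatorname{lcm}(d,D)},\gamma_i^{1/d}).
\]
This field is Galois over $K$, and $\log|d_{F_d}|\ll[F_d:\Q]\log Q$. Every Frobenius element attached to our prime of $K$ acts non-trivially on $L$. Its action on the roots of unity is prescribed by $i$ and by the definition of $\mathcal Q$. All $d$-th roots of $\gamma_i$ reduce into $T_i$, so it fixes each of them if $i=1$ and inverts each of them if $i=2$. Hence the Frobenius class consists of one prescribed element.

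By Theorem~\ref{Thm:Cheb}, the number of primes discarded for a given $d$ is
\[
\ll\frac{Q}{d\,\varphi(\operatorname{lcm}(d,D))\log Q}+Q^{1/2}\log Q .
\]
The sum over all $d$ is $\ll YQ^{-\delta}+Q^{1-\kappa}\log Q=o(Y)$.

\medskip\noindent\textbf{Conclusion.}
We have discarded $O((\epsilon+\sqrt\delta)Y)+o(Y)$ primes, with an absolute constant. By \eqref{eq:sizeQ}, at least half of $\mathcal Q$ remains when $\epsilon$ is small. Let $q$ be a remaining prime.

The eventual period is the order of $c$ modulo $N$, where $N$ is the largest divisor coprime to $c$ of the order of $z$. By Step~5, we have $p_1\cdots p_r\mid N$, and the $\ell_i$-part of $N$ is $\gg M_i^2Q^{-\delta}$. Consequently the $\ell_i$-part of the period is also $\gg M_i^2Q^{-\delta}$.

Let $o_j$ be the part coprime to $D$ of the order of $c$ modulo $p_j$. Step~3 gives $o_j\ge p_j^{1-\delta}/G^2$. Step~4 gives $\gcd(o_j,o_{j'})\le G$ for $j\ne j'$. So the period is
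\[
\gg DQ^{-2\delta}(p_1\cdots p_r)^{1-\delta}G^{-2r-r^2}\gg Q^{2-\sqrt\delta-19\delta}.
\]
The $2$-part of $q^2-1$ divides $E\le Q^{\sqrt\delta}$. It remains to take $\delta$ small in terms of $\eta$.
\end{proof}

\section{A spectral gap}\label{Sec:gap}

Fix $\nu\in\{1,\Delta\}$ and put $R(x)=x-ex^3/\nu$. Let $m=\lceil6/\epsilon\rceil$.

\begin{proposition}\label{Prop:gap}
All but $o(\#\mathcal Q)$ primes $q\in\mathcal Q$ have the following property. Let $A\subset\F_q^\times$ be invariant under multiplication by $\mu_{M_1}$. Let $B\subset\{u\in\F_{q^2}:\Nm u=\nu\}$ be invariant under multiplication by $\mu_{M_2}$. If
\[
\#A,\ \#B\ge Q^{1-\epsilon/(9m)},
\]
then $\Tr\,u=R(x)$ for some $x\in A$ and $u\in B$.
\end{proposition}

\subsection{The variety of cycles}
Write $u=y_1+y_2\sqrt\Delta$. Let $C$ be the conic $y_1^2-\Delta y_2^2=\nu$, and let $T$ be the torus $y_1^2-\Delta y_2^2=1$, which acts simply transitively on $C$. Define
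\[
X=\{(x,u)\in\Gm\times C:2y_1=R(x)\},\qquad \Gamma=(T\times\Gm)^m .
\]
Define $\pi\colon X^{2m}\to\Gamma$ by sending $(P_1,P_1',\dots,P_m,P_m')$ to $(t_1,\zeta_1,\dots,t_m,\zeta_m)$, where
\[
t_i=\frac{u(P_i')}{u(P_i)},\qquad \zeta_i=\frac{x(P_{i+1})}{x(P_i')},\qquad P_{m+1}=P_1 .
\]
All these objects are defined over $\Z[1/2\Delta]$.

Over an algebraically closed field of zero or large characteristic, put $w=u/\sqrt\nu$ and replace $x$ by $x/\sqrt\nu$. Then $T\cong\Gm$, and $X$ becomes the curve
\[
J(w)=S(x),\qquad J(w)=w+1/w,\qquad S(x)=x-ex^3 .
\]
The polynomial $S^2-4$ is squarefree, since a critical value $v$ of $S$ has $v^2=\pm4/27$. So $X$ is geometrically irreducible, of genus $0$ if $e=0$ and of genus $2$ otherwise. With $w_i=w(P_i)$ and $x_i=x(P_i')$, a fibre of $\pi$ is given by
\begin{equation}\label{eq:cycle}
S(x_i)=J(t_iw_i),\qquad J(w_{i+1})=S(\zeta_ix_i)\quad(1\le i\le m),\qquad w_{m+1}=w_1 .
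\end{equation}

\begin{lemma}\label{Lem:PB}
Over $\Q^{\mathrm{ab}}$, the map $\pi$ satisfies the assumptions of Theorem~\ref{Thm:Zannier}.
\end{lemma}

\begin{proof}
The function $\rho=d\log w/d\log x=xS'(x)/(w-1/w)$ is non-zero and vanishes above $x=0$, so it is non-constant. Let a tangent vector at a general point of $X^{2m}$ have components $\delta_i,\delta_i'$ in the coordinates $\log x$. It is killed by $d\pi$ exactly when $\rho(P_i')\delta_i'=\rho(P_i)\delta_i$ and $\delta_{i+1}=\delta_i'$ for all $i$. Since $\prod\rho(P_i)\ne\prod\rho(P_i')$, the vector is zero. As both varieties have dimension $2m$, the map $\pi$ is dominant of finite degree.

By Kummer theory, it remains to show the following. If $\prod t_i^{h_i}\zeta_i^{j_i}$ is an $\ell$-th power in $\overline\Q(X^{2m})$ for a prime $\ell$, then $\ell$ divides all the exponents. Fixing all points except $P_i'$ in general position, we find that $w^{h_i}x^{-j_i}$ is an $\ell$-th power in $\overline\Q(X)$. At a point above $x=0$, the function $x$ is a uniformizer and $w$ is a unit. So $\ell\mid j_i$.

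The function $w$ is not an $\ell$-th power. Indeed, it has degree $1$ if $e=0$. If $e\ne0$, it has degree $3$, and a curve of genus $2$ has no function of degree $1$. So $\ell\mid h_i$ as well.
\end{proof}

The next lemma controls the infinite fibres, uniformly in $q$. For $q\in\mathcal Q$ we regard $\mathcal G=(\mu_{M_2}\times\mu_{M_1})^m$ as a subgroup of $\Gamma(\F_q)$.

\begin{lemma}\label{Lem:degenerate}
For every $q\in\mathcal Q$, the proportion of $\omega\in\mathcal G$ for which $\pi^{-1}(\omega)$ has infinitely many points over $\overline\F_q$ is $O(Q^{-\epsilon m/3})$.
\end{lemma}

\begin{proof}
Put $k=\overline\F_q$ and let $\tau$ be transcendental over $k$. For $y$ in a fixed algebraic closure of $k(\tau)$, write $d(y)=[k(\tau,y):k(\tau)]$.

In \eqref{eq:cycle}, the value of $w_1$ leaves at most $6^m$ possibilities for the other unknowns. So an infinite fibre yields a solution with $w_1=\tau$. In such a solution, each $y\in\{w_i,x_i\}$ is transcendental over $k$, and $k(\tau,y)$ has degree at most $6^m$ over both $k(\tau)$ and $k(y)$. These extensions are separable, as $q$ is large. We follow $d$ along the chain $w_1,x_1,w_2,\dots,w_{m+1}$.

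\noindent\underline{From $w$ to $x$}: Suppose that $S(x)=J(tw)$. Then
\[
d(x)\ge d(J(tw))\ge d(w)/2 .
\]
Two distinct conjugates $w',w''$ of $w$ over $k(\tau)$ satisfy $J(tw')=J(tw'')$ only if $t^2w'w''=1$. Hence $d(x)\ge d(w)$, unless $t$ belongs to a set of $O(1)$ values determined by $w$.

\noindent\underline{From $x$ to $w$}: Suppose that $J(w)=S(\zeta x)$. Then
\[
d(w)\ge d(S(\zeta x))\ge d(x)/3 .
\]
For distinct conjugates $x',x''$ of $x$, the difference $S(\zeta x')-S(\zeta x'')$ is a non-zero polynomial in $\zeta$. So $k(\tau,S(\zeta x))=k(\tau,x)$ for all but $O(1)$ values of $\zeta$.

If $w\in k(\tau,x)$, then $k(\tau,x)$ contains the quadratic extension of $k(x)$ generated by $\sqrt{S(\zeta x)^2-4}$. This extension determines the roots of the squarefree polynomial $S(\zeta x)^2-4$ in $x$. They are non-zero, so it determines $\zeta$ up to at most six choices. There are only $O(1)$ fields between $k(x)$ and $k(\tau,x)$. Hence $d(w)=2d(x)$, unless $\zeta$ belongs to a set of $O(1)$ values determined by $x$.

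Call a step \emph{exceptional} if its parameter belongs to the corresponding bounded set. If there are $b$ exceptional steps, then
\[
1=d(w_{m+1})\ge2^m6^{-b},
\]
and so $b\ge m/3$. To count the possible $\omega$, first choose the positions of the exceptional steps. Then choose the parameters and the elements of the chain in order. Each element has at most three possible values. At an exceptional step the parameter has $O(1)$ possible values, instead of $M_1$ or $M_2$. Since $M_1,M_2>Q^\epsilon$, the lemma follows.
\end{proof}

\subsection{The average number of cycles}
For $q\in\mathcal Q$ put
\[
\Theta(q)=\frac1{\#\mathcal G}\sum_{\omega\in\mathcal G}\#\pi^{-1}(\omega)(\F_q).
\]

\begin{lemma}\label{Lem:average}
The mean of $\Theta(q)$ over $q\in\mathcal Q$ is at most $1+O(Q^{-\epsilon})$.
\end{lemma}

\begin{proof}
Let $F=\Q(\sqrt\Delta,\mu_D)$. Let $\sigma$ be the automorphism of $F$ which negates $\sqrt\Delta$, fixes $\mu_{M_1^2}$ pointwise and inverts $\mu_{M_2^2}$. Its fixed field $F_0$ has degree $\varphi(D)$, and $F=F_0(\sqrt\Delta)$.

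Each $q\in\mathcal Q$ has Frobenius $\sigma$, so it splits completely in $F_0$. Let $\widetilde{\mathcal Q}$ be the set of primes of $F_0$ above $\mathcal Q$. Its size is given by \eqref{eq:sizeQ}. Since $\sigma t=t^{-1}$ for $t\in\mu_{M_2}$, the group $\mathcal G$ in characteristic zero lies in $\Gamma(F_0)$. Reduction modulo any $\mathfrak q\in\widetilde{\mathcal Q}$ identifies it with the group $\mathcal G$ over $\F_q$. We may therefore average over pairs $(\mathfrak q,\omega)\in\widetilde{\mathcal Q}\times\mathcal G$.

Every fibre has $O(Q)$ points over $\F_q$. By Lemma~\ref{Lem:degenerate}, the pairs with an infinite geometric fibre contribute $O(Q^{1-\epsilon m/3})=O(Q^{-1})$ to the mean. By B\'ezout's theorem, every other fibre has $O(1)$ points.

By Lemma~\ref{Lem:PB}, there is a non-zero regular function $\Psi$ on $\Gamma$ over $\Z[1/2\Delta]$ such that $\pi$ is finite \'etale over the open subscheme where $\Psi$ is invertible. Let $\mathcal E$ be as in Theorem~\ref{Thm:Zannier}. Neither $\Psi$ nor $\mathcal E$ depends on $Q$. Call $\omega\in\mathcal G$ \emph{regular} if $\Psi(\omega)\ne0$ and $\omega\notin\mathcal E$. The other $\omega$ lie on a fixed hypersurface in $\Gm^{2m}$. They thus form a proportion $O(Q^{-\epsilon})$ of $\mathcal G$, and their finite fibres contribute $O(Q^{-\epsilon})$.

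Now let $\omega$ be regular. By Theorem~\ref{Thm:Zannier}, the fibre over $\omega$ is the spectrum of a field $E_\omega$ of degree $\deg\pi$ over $F_0$, and $\sqrt\Delta\notin E_\omega$. The number $\Psi(\omega)$ has bounded denominator and bounded conjugates, so the logarithm of the norm of its numerator is $O(D)$. In particular, only $O(D)$ primes $\mathfrak q$ divide it. Also $E_\omega F/F$ has bounded degree and is unramified away from $2\Delta\Psi(\omega)$. Hence
\[
\log|d_{E_\omega F}|\ll D\log Q .
\]

If $\mathfrak q\nmid\Psi(\omega)$, the $\F_q$-points of the fibre correspond to the primes of $E_\omega$ of norm $q$ above $\mathfrak q$. These primes are inert in $E_\omega F=E_\omega(\sqrt\Delta)$. By Theorem~\ref{Thm:Cheb} for this quadratic extension, and by \eqref{eq:sizeQ}, the total number of such points over all $\mathfrak q$ is at most
\[
\tfrac12\bigl(\Li(2Q)-\Li(Q)\bigr)+O(Q^{1/2}D\log Q)=\bigl(1+O(Q^{-\epsilon})\bigr)\#\widetilde{\mathcal Q}.
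\]
Averaging over $\omega$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:gap}]
Let $W$ be the matrix with rows indexed by $x\in\F_q^\times$ and columns indexed by $u\in C(\F_q)$, whose entry is $1$ if $\Tr\,u=R(x)$ and $0$ otherwise. Let $\Pi_1,\Pi_2$ be the orthogonal projections that average over $\mu_{M_1},\mu_{M_2}$, respectively. Put $V=\Pi_1W\Pi_2$, with singular values $\sigma_1\ge\sigma_2\ge\cdots$. Expanding the projections gives
\[
\sum_j\sigma_j^{2m}=\operatorname{tr}\bigl((\Pi_1W\Pi_2W^*)^m\bigr)=\Theta(q).
\]
Let $\mathbf e_1,\mathbf e_2$ be the positive constant unit vectors on $\F_q^\times$ and $C(\F_q)$. By Weil's bound,
\begin{equation}\label{eq:Weil}
\langle V\mathbf e_2,\mathbf e_1\rangle=\frac{\#X(\F_q)}{\sqrt{q^2-1}}=1+O(Q^{-1/2}).
\end{equation}
Thus $\Theta(q)\ge\sigma_1^{2m}\ge1-O(Q^{-1/2})$ for every $q\in\mathcal Q$. By Lemma~\ref{Lem:average} and Markov's inequality, $\Theta(q)\le1+Q^{-\epsilon/2}$ for all but a proportion $O(Q^{-\epsilon/2})$ of $\mathcal Q$.

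For these $q$, we have $\sigma_1=1+O(Q^{-\epsilon/2})$ and $\sigma_2\ll\theta$, where $\theta=Q^{-\epsilon/(4m)}$. Write $V=\sigma_1\mathbf v_1\mathbf v_2^*+V'$, with real unit vectors $\mathbf v_i$ and $\|V'\|=\sigma_2$. By \eqref{eq:Weil},
\[
\langle\mathbf v_1,\mathbf e_1\rangle\langle\mathbf v_2,\mathbf e_2\rangle=1-O(\theta).
\]
After changing both signs if necessary, $\|\mathbf v_i-\mathbf e_i\|\ll\theta^{1/2}$. Therefore
\[
\|V-\mathbf e_1\mathbf e_2^*\|\ll Q^{-\epsilon/(8m)} .
\]
The indicator functions of $A$ and $B$ are fixed by $\Pi_1$ and $\Pi_2$. So the number of solutions of $\Tr\,u=R(x)$ in $A\times B$ is
\[
\langle V1_B,1_A\rangle=\frac{\#A\,\#B}{\sqrt{q^2-1}}+O\Bigl(Q^{-\epsilon/(8m)}\sqrt{\#A\,\#B}\Bigr),
\]
which is positive for large $Q$.
\end{proof}

\section{Proof of Proposition~\ref{Prop:general}}\label{Sec:proof}

Let $\epsilon$ be small and put $\eta=\epsilon/(36m)$. By \eqref{eq:sizeQ}, there are $\gg Q^{1-4\epsilon}/\log Q$ primes $q\in\mathcal Q$ which satisfy Proposition~\ref{Prop:cycles} with this $\eta$ and Proposition~\ref{Prop:gap} with both values of $\nu$. Since $\epsilon$ is arbitrarily small, it suffices to show that each of them has the required property.

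Let $y$ be a point on the eventual cycle of $(z^{c^k})$ in $\F_{q^2}$, and let $N$ be its order. Then $N$ is coprime to $c$. The cycle is $\{y^h:h\in H\}$, where $H$ is the subgroup of $(\Z/N\Z)^\times$ generated by $c$. Since $\#H\ge Q^{2-\eta}$, both the index of $H$ and the integer $(q^2-1)/N$ are at most $4Q^\eta$.

Write $N=N_0N_1N_2$, where $N_0$ is a power of $2$ and $N_i$ is an odd divisor of $\#T_i$ for $i=1,2$. Correspondingly $y=y_0y_1y_2$, where $y_j$ has order $N_j$, so that $y_1\in T_1$ and $y_2\in T_2$. For $i=1,2$ put
\[
H_i=\{h\in H:h\equiv1\pmod{N/N_i}\}.
\]
This is a subgroup of index at most $4Q^\eta$ in $(\Z/N_i\Z)^\times$. Define
\[
A_0=\{y_1^h:h\in H_1\},\qquad B_0=\{y_0y_2^h:h\in H_2\}.
\]
Since $y^{h_1h_2}=y_0y_1^{h_1}y_2^{h_2}$ for $h_i\in H_i$, the product set $A_0B_0$ is contained in the cycle. From $N_0\le Q^\eta$ we get $N_i\gg Q^{1-2\eta}$. Hence
\[
\#A_0,\ \#B_0\ge Q^{1-4\eta}=Q^{1-\epsilon/(9m)} .
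\]

Next we verify invariance. The $\ell_i$-part of $N_i$ is $\ell_i^j\ge M_i^2/(4Q^\eta)$. The residues congruent to $1$ modulo $N_i/\ell_i^{j-1}$ form a cyclic subgroup of $(\Z/N_i\Z)^\times$ of order $\ell_i^{j-1}$. Its intersection with $H_i$ has order at least
\[
\frac{M_i^2}{16\ell_iQ^{2\eta}}\ge M_i .
\]
Therefore $H_i$ contains every $h\equiv1\pmod{N_i/M_i}$. As $h$ runs over these residues and $h'\in H_i$ is fixed, $y_i^{h'h}$ runs over $y_i^{h'}\mu_{M_i}$. So $A_0$ is invariant under $\mu_{M_1}$, and $B_0$ under $\mu_{M_2}$.

All elements of $\lambda B_0$ have the same norm, and $\Delta$ is a non-residue modulo $q$. So we can choose $\rho\in\F_q^\times$ such that the elements of $B=\rho\lambda B_0$ have norm $\nu\in\{1,\Delta\}$. Put $A=\{\rho/a:a\in A_0\}$. Proposition~\ref{Prop:gap} gives $x\in A$ and $u\in B$ with $\Tr\,u=x-ex^3/\nu$, that is,
\[
\Tr(u/x)+\frac{e}{\Nm(u/x)}=1 .
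\]
Now $u/x\in\lambda A_0B_0$. Hence $u/x=\lambda z^{c^k}$ for all $k$ in an infinite arithmetic progression, and \eqref{eq:general} holds for these $k$. \qed

\end{document}
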